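# Exact finite-size current-voltage characteristic of the dilute two-dimensional lattice Coulomb gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the current-voltage characteristic of the two-dimensional lattice Coulomb gas with Metropolis dynamics, exactly at leading order in the vortex fugacity and for large lattices. For a long periodic sample we obtain the whole finite-size curve in closed form. For $T\le 1/4$ its local exponent rises strictly from $0$ to $1/T$, so it equals the Minnhagen value $1/T-2$ at a single current only. For every aspect ratio, including the square, we derive the large-current law with its amplitude. The same method gives the exact rate at which a current breaks pairs in the infinite plane.

## I. Introduction

Below the Kosterlitz-Thouless temperature, the vortices of a two-dimensional superconductor are bound in neutral pairs [1]. An applied current pulls some pairs apart, which gives a current-voltage (IV) characteristic $V\sim I^{a+1}$. Ambegaokar, Halperin, Nelson and Siggia (AHNS) predicted $a=1/(2\epsilon T)$ [2], while Minnhagen et al. proposed $a=1/(\epsilon T)-2$ [3]. Here $T$ is the Coulomb gas temperature and $\epsilon$ is the dielectric constant.

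Weber, Wallin and Jensen estimated $a(T)$ by three Monte Carlo methods on periodic lattices [4]. They concluded that it is independent of the lattice size, equals the finite-size exponent of the linear resistance, and follows the Minnhagen formula.

Later work showed that finite size and finite current complicate such estimates [5,6]. Minnhagen and coworkers used a finite-size scaling function and assumed that it crosses over to their exponent [7]. Chen, Tang and Tong instead found an intermediate regime in which the voltage grows with the size, because a broken pair circles the sample many times [8]. The most complete account is the renormalization group analysis of Andersson and Lidmar [9]. With $\beta=1/(\epsilon T)$ and diffusive vortices, it gives an electric field $E\sim jL^{2-\beta}$, then $L^2j^{1+\beta}$, and finally $j^{1+\beta/2}$ as the current density $j$ increases.

These are scaling estimates, which leave the amplitudes and the crossover functions undetermined. An exact curve is known for single vortices crossing a strip with edges, which is a one-dimensional problem [10]. To our knowledge none is known for periodic boundaries, where the relative motion of a pair is two-dimensional.

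In this paper we solve that problem, starting from the algorithm of Ref. [4] on an $L\times M$ lattice. We first let the fugacity $z$ tend to zero, so that $\epsilon=1$ and $\beta=1/T$. We then let $L\to\infty$ with $M/L\to\rho\in(0,\infty]$ and $jL/\pi\to\lambda$. Put $b=\pi\beta/2$ and $r_0=e^{-\gamma_E}/\sqrt8$, where $\gamma_E$ is Euler's constant. For every $\beta>0$ we prove that

$$E\simeq 4z^2L\left(\frac{\pi r_0}{L}\right)^{\beta}F_\rho(\lambda),\tag{1}$$

where $\simeq$ means that the ratio tends to one. For the long sample the scaling function is

$$F_\infty(\lambda)=\sinh(b\lambda)\,(1+\lambda^2)^{\beta/2}\exp\big[-\beta\lambda\arctan\lambda+Y(b,\lambda)+Y(b,-\lambda)-Y_0\big],\tag{2}$$

$$Y(b,\lambda)=-\int_{-\infty}^{\infty}\frac{dt}{\pi(1+t^2)}\ln\Big[1-e^{-b(\sqrt{1+\lambda^2+t^2}-\lambda)}\Big],\qquad Y_0=Y(2b,0).\tag{3}$$

For every finite $\rho$ we prove that, as $\lambda\to\infty$, Eq. (1) becomes

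$$E\simeq z^2\,\frac{jLM}{\pi}\,(e\,r_0j)^{\beta}e^{-Y_0}\int_0^1e^{-\pi\beta\rho\,x(1-x)}dx.\tag{4}$$

Section II defines the model, and Section III reduces the voltage to a boundary value problem. Section IV solves it for the long sample. Section V derives the exponents and amplitudes. Section VI discusses the scope of the results.

## II. Lattice Coulomb gas

The charges $n_i=0,\pm1$ sit on a periodic $L\times M$ lattice and sum to zero. Their energy is

$$H=\frac12\sum_{i,l}n_iG(\mathbf r_i-\mathbf r_l)n_l,\qquad G(\mathbf r)=\frac1{LM}\sum_{\mathbf k\ne0}\frac{\pi e^{i\mathbf k\cdot\mathbf r}}{2-\cos k_x-\cos k_y}.$$

The fugacity is $z=e^{\beta\mu}$, and $N=\sum_i|n_i|$. The Lorentz force $j$ acts along $x$, the direction of period $L$.

For each ordered pair of neighbors $(i,l)$, the move $n_i\to n_i+1$, $n_l\to n_l-1$ is attempted at unit rate. If it respects $|n|\le1$, it is accepted with probability
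$$\min\{1,e^{-\beta(\Delta H-\mu\Delta N-jd)}\},$$
where $d$ is the $x$ component of the bond from $l$ to $i$. The field $E$ is the stationary mean of the sum of $d$ over accepted moves, per site and per unit time. In the time unit of Ref. [4] all our voltages should be divided by four.

A pair with separation $\mathbf r=(x,y)$ has energy $D(\mathbf r)=G(0)-G(\mathbf r)$. Summing over $k_y$ gives, for $0\le y\le M$,

$$D=\frac\pi L\bigg[y\Big(1-\frac yM\Big)+\sum_{k_x\neq0}\frac{\cosh(\omega M/2)-\cos(k_xx)\cosh\omega(M/2-y)}{\sinh\omega\,\sinh(\omega M/2)}\bigg],\tag{5}$$

where $\cosh\omega=2-\cos k_x$. We treat $x$ as an unbounded integer and define
$$U=D-jx,\qquad \zeta=\xi+i\eta=\frac{\pi(x+iy)}{L}.$$
The separations $(mL,0)$, that is $\zeta\in\pi\mathbb Z$, are called the origins.

We need three consequences of Eq. (5). Below, $C$ and $c$ denote positive constants independent of $L$.

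(a) Away from the origins, $U-\ln(L/\pi r_0)$ converges locally uniformly to

$$u(\zeta)=\ln|\sin\zeta|-\lambda\xi-\frac{\eta^2}{\pi\rho}+\mathrm{Re}\sum_{n\ge1}\frac{2(1-\cos2n\zeta)}{n(e^{2\pi n\rho}-1)}.\tag{6}$$

The last two terms are absent for $\rho=\infty$. The constant $r_0$ is that of the infinite lattice, where $D=\ln(r/r_0)+o(1)$ [11].

(b) $D\le\ln(1+r)+C$ for $r\le CL$.

(c) For $L\le y\le M/2$,
$$D(x,y+1)-D(x,y)=\frac\pi L\Big(1-\frac{2y+1}{M}\Big)+O(L^{-1}e^{-cy/L}).$$

## III. Current-voltage characteristics

### A. Leading order in the fugacity

Fix $L$, $M$ and $j$. For small $z$, each creation move has rate $z^2$ times a constant and each annihilation has rate one. The generator is therefore affine in $z^2$.

At $z=0$ the empty lattice is absorbing. It can be reached from every state, because a shortest path between the closest opposite charges is unoccupied. Zero is thus a simple eigenvalue, and the stationary distribution is analytic in $z^2$. The $z=0$ dynamics creates no charges, so the only nonempty states that occur at order $z^2$ contain one pair.

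Let $z^2f(\mathbf r)$ be the probability, at this order, of a pair with separation $\mathbf r$ at a given position. Put $f=1$ at the origins, which represent the empty lattice, and define $P=fe^{\beta U}$. The net probability flux per site along a bond $e=(\mathbf r,\mathbf r')$ is $z^2J_e$, where

$$J_e=c_e[P(\mathbf r)-P(\mathbf r')],\qquad c_e=2\min\{e^{-\beta U(\mathbf r)},e^{-\beta U(\mathbf r')}\}.\tag{7}$$

The factor two appears because either vortex can hop. If $\mathbf r'$ is an origin, $c_e=e^{-\beta U(\mathbf r)}$ instead.

The flux is periodic, and stationarity makes it divergence free. The same net flux $\Omega$ therefore crosses every column of horizontal bonds. Each move changes $x$ by $d$, so

$$E=z^2L\,\Omega+O(z^4).\tag{8}$$

### B. Stream function

Write $J$ as the lattice curl of a function $S$ on the dual lattice. The symmetry $y\to-y$ lets us take $S$ odd in $y$ and periodic in $x$, with $S(x,M-y)=\Omega-S(x,y)$.

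By Eq. (7), $J_e/c_e$ sums to zero around every plaquette. Hence $S$ obeys Kirchhoff's law on the dual lattice, with conductances

$$\sigma_e=\frac{C_L}{c_e},\qquad C_L=2\left(\frac{\pi r_0}{L}\right)^\beta .$$

It follows that $S=\frac12\Omega\Psi_L$, where $\Psi_L$ obeys the same law and equals $0$ on $y=0$ and $1$ on $y=M/2$. A dual bond bisected by one of these lines is replaced by a half bond of conductance $2\sigma_e$. The maximum principle gives $0\le\Psi_L\le1$.

Between the origins $(0,0)$ and $(L,0)$, $P$ falls from $1$ to $e^{-\beta jL}$. Summing $J_e/c_e$ along the axis gives

$$\Omega=\frac{2C_L(1-e^{-\beta jL})}{Q_L},\qquad Q_L=\sum_{x=0}^{L-1}2\sigma_e\Psi_L(x+\tfrac12,\tfrac12).\tag{9}$$

Thus $Q_L$ is the current that $\Psi_L$ drives into one period of the axis.

### C. Scaling limit

We show that $Q_L$ converges to

$$Q_\rho(\lambda)=\int_0^\pi e^{\beta u}\,\partial_\eta\Psi\big|_{\eta=0}\,d\xi .\tag{10}$$

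Here $\Psi$ is the bounded, $\pi$-periodic solution of

$$\mathcal L\Psi\equiv\Delta\Psi+\beta\nabla u\cdot\nabla\Psi=0,\qquad \Psi|_{\eta=0}=0,\qquad\Psi|_{\eta=\pi\rho/2}=1.\tag{11}$$

For $\rho=\infty$ the last condition means $\Psi\to1$. No condition is imposed at the origins. Indeed $\mathcal L|\zeta|^{-\beta/2}<0$ near $\zeta=0$, so the diffusion generated by $\mathcal L$ never reaches an origin, and the solution is unique.

*Convergence of $\Psi_L$.* By (a), $\sigma_e\to e^{\beta u}$ away from the origins. By (b), $\sigma_e\le C(|\zeta-m\pi|+1/L)^\beta$ near them. Since $0\le\Psi_L\le1$, the Caccioppoli inequality bounds $\sum\sigma_e(\nabla_e\Psi_L)^2$ on bounded sets of $\zeta$, uniformly in $L$. Subsequences therefore converge weakly in $H^1$, away from the origins, to solutions of $\mathcal L\Psi=0$ with the stated values on the finite boundaries.

For $\rho=\infty$ we must also control large $\eta$. For $y\ge L$, put
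$$m(y)=\min_x[D(x,y+1)-D(x,y)],\qquad s(y)=\exp\Big[-\beta\sum_{L\le y'<y}m(y')\Big].$$
In each column, the conductance of a vertical dual bond times $s(y)$ is nondecreasing in $y$. The function $h(y)=\sum_{y<y'\le M/2}s(y')$ is therefore a supersolution, where the last term is halved if $M$ is even. By (c), $h(L)\ge cL$ and $h(y)\le CLe^{-\beta\eta/2}$. Comparing $1-\Psi_L$ with $h/h(L)$ gives

$$1-\Psi_L\le Ce^{-\beta\eta/2}.\tag{12}$$

Every subsequential limit thus solves Eq. (11), and $\Psi_L\to\Psi$.

*Convergence of $Q_L$.* Choose a function $\chi$ of bounded support which equals one on the interval $(0,\pi)$ and vanishes on the rest of the boundary. It can be taken smooth except at $0$ and $\pi$, with $|\nabla\chi|$ at most $C$ divided by the distance to these points. Summation by parts gives
$$Q_L=-\sum_e\sigma_e\nabla_e\Psi_L\nabla_e\chi .$$
By the Schwarz inequality, discs of radius $\delta$ around $0$ and $\pi$ contribute at most $C(\delta+1/L)^{\beta/2}$. The remainder converges by weak convergence. Letting $\delta\to0$ gives $Q_L\to-\int e^{\beta u}\nabla\Psi\cdot\nabla\chi$, which equals Eq. (10) by Green's formula.

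This argument includes $\lambda=0$. Equations (8) and (9) now prove Eq. (1), with

$$F_\rho(\lambda)=\frac{1-e^{-2b\lambda}}{Q_\rho(\lambda)}.\tag{13}$$

## IV. Exact solution

We now take $\rho=\infty$, where $u$ is harmonic. We use the conformal invariance of diffusion in a potential flow [12]. It leads to the staggered plates of Carlson and Heins [13], whose Wiener-Hopf method we adapt.

### A. Conformal map

Let $w=\ln\sin\zeta-\lambda\zeta$, so that $u=\mathrm{Re}\,w$. In the upper half plane $\mathrm{Im}\,w'=\mathrm{Im}\cot\zeta<0$. Integrating $w'$ along straight segments shows that $w$ is one-to-one.

On $0<\xi<\pi$, $\eta=0$, the function $u$ rises from $-\infty$ to the maximum

$$u_*=-\tfrac12\ln(1+\lambda^2)-\lambda\,\mathrm{arccot}\,\lambda\tag{14}$$

and then returns to $-\infty$. Moreover $w(\zeta+\pi)=w(\zeta)-\pi\lambda-i\pi$, and $|w|\to\infty$ at the origins and at infinity.

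Write $w=u_*+s+iv$. The half plane is then mapped onto the plane with the slits $v=m\pi$, $s\le m\pi\lambda$, $m\in\mathbb Z$, removed. The function $\phi=1-\Psi$ equals one on the slits and satisfies

$$\phi_{ss}+\phi_{vv}+\beta\phi_s=0,\qquad\phi(s+\pi\lambda,v+\pi)=\phi(s,v).\tag{15}$$

Define
$$g(s)=\phi(s,0),\qquad q(s)=\phi_v(s,0^-)-\phi_v(s,0^+).$$
For $s>0$ we have $q=0$. For $s<0$ we have $g=1$ and $q\ge0$. The density $q$ is bounded far from the tip, and it is $O(|s|^{-1/2})$ at the tip because $w'$ has a simple zero there.

With $\hat q(p)=\int e^{ps}q(s)\,ds$, Eq. (10) becomes

$$Q_\infty=e^{\beta u_*}\hat q(\beta).\tag{16}$$

For $0\le v\le\pi$ and $s\to\infty$ we have $s=(1+\lambda^2)\eta+O(1)$. Equation (12) then gives $\phi\le Ce^{-\delta s}$ with $\delta=\beta/[2(1+\lambda^2)]$. Consequently $\hat q$ is analytic for $\mathrm{Re}\,p>0$, and $\hat g=1/p+\hat g_+$ with $\hat g_+$ analytic for $\mathrm{Re}\,p<\delta$. Both $\hat q$ and $\hat g_+$ are bounded on smaller closed half planes.

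### B. Wiener-Hopf equation

Let $0<\mathrm{Re}\,p<\delta$ and $\kappa=\sqrt{p(\beta-p)}$. Transforming Eq. (15) in $0<v<\pi$ gives

$$\hat\phi(p,v)=\hat g(p)\,\frac{\sinh\kappa(\pi-v)+e^{\pi\lambda p}\sinh\kappa v}{\sinh\pi\kappa}.$$

Periodicity gives $\hat\phi_v(p,0^-)=e^{-\pi\lambda p}\hat\phi_v(p,\pi^-)$. Hence
$$\hat q=2\kappa\hat g\,\frac{\cosh\pi\kappa-\cosh\pi\lambda p}{\sinh\pi\kappa},$$
or equivalently

$$\frac1p+\hat g_+=\frac{\Lambda}{2\kappa}\,\hat q,\qquad\Lambda=\frac{1-e^{-2\pi\kappa}}{(1-e^{-\pi(\kappa-\lambda p)})(1-e^{-\pi(\kappa+\lambda p)})}.\tag{17}$$

In this strip $\mathrm{Re}\,\kappa\ge[\mathrm{Re}\,p\,(\beta-\mathrm{Re}\,p)]^{1/2}>\lambda\,\mathrm{Re}\,p$. Therefore $\ln\Lambda$ is analytic there, and it decays exponentially in $|\mathrm{Im}\,p|$. Cauchy's formula gives $\Lambda=\Lambda_R\Lambda_L$ with

$$\ln\Lambda_{R}(p)=\frac1{2\pi i}\int\frac{\ln\Lambda(p')}{p-p'}dp',\qquad \ln\Lambda_{L}(p)=\frac1{2\pi i}\int\frac{\ln\Lambda(p')}{p'-p}dp'.$$

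The contours run upward in the strip, to the left and to the right of $p$ respectively.

Put $K_R=\Lambda_R/\sqrt p$ and $K_L=\Lambda_L/(2\sqrt{\beta-p})$. Equation (17) becomes

$$K_R\hat q-\frac1{pK_L(0)}=\frac{\hat g_+}{K_L}+\frac1p\Big[\frac1{K_L}-\frac1{K_L(0)}\Big].$$

The left side is analytic for $\mathrm{Re}\,p>0$ and vanishes at infinity. The right side is analytic for $\mathrm{Re}\,p<\delta$ and is $O(|p|^{1/2})$. By Liouville's theorem both sides vanish. Setting $p=\beta$ gives

$$\ln\frac2{\hat q(\beta)}=\ln[\Lambda_R(\beta)\Lambda_L(0)]=\frac\beta{2\pi i}\int\frac{\ln\Lambda(p)}{p(\beta-p)}\,dp.\tag{18}$$

### C. Evaluation of the integral

Put $p=\frac\beta2(1+i\sinh\vartheta)$ with $|\mathrm{Im}\,\vartheta|<\pi/2$, and write $\lambda=\tan\alpha$. The measure in Eq. (18) becomes $d\vartheta/(\pi\cosh\vartheta)$, and

$$\pi(\kappa\mp\lambda p)=\frac{b}{\cos\alpha}\big[\cosh(\vartheta\mp i\alpha)\mp\sin\alpha\big].$$

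At fixed $\mathrm{Re}\,\vartheta$, the real part of this expression is positive on an interval of $\mathrm{Im}\,\vartheta$. That interval contains both $\pm\alpha$ and the point of the original contour. For the corresponding factor of $\Lambda$ we may therefore move the contour to $\vartheta=x\pm i\alpha$, with $x$ real.

The logarithm is then even in $x$. With $t=\sinh x/\cos\alpha$, the even part of the measure is $dt/[\pi(1+t^2)]$, and
$$\pi(\kappa\mp\lambda p)=b\big(\sqrt{1+\lambda^2+t^2}\mp\lambda\big).$$
The numerator of $\Lambda$ is the case $\alpha=0$ with $b$ doubled. Thus

$$\ln[2/\hat q(\beta)]=Y(b,\lambda)+Y(b,-\lambda)-Y_0 .$$

Inserting this and Eqs. (14) and (16) into Eq. (13) proves Eq. (2).

## V. Results

### A. Nonlinear IV exponent

Write $\langle\cdot\rangle=\int(\cdot)\,dt/[\pi(1+t^2)]$, $\tau=\sqrt{1+\lambda^2+t^2}$ and $B(x)=x/(e^x-1)$. The local exponent is defined by $1+a(\lambda)=d\ln F_\infty/d\ln\lambda$. Differentiating Eq. (2) gives

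$$1+a(\lambda)=B(2b\lambda)+\beta\lambda\,\mathrm{arccot}\,\lambda+\Big\langle\frac\lambda\tau\big[B(b(\tau-\lambda))-B(b(\tau+\lambda))\big]\Big\rangle.\tag{19}$$

Hence $a(0)=0$ and $a(\infty)=\beta$. We show that $a$ is strictly increasing for $\beta\ge4$, the Kosterlitz-Thouless range of the dilute gas.

The average in Eq. (19) increases with $\lambda$. This is because $B$ is decreasing, $\tau-\lambda$ decreases, and both $\tau+\lambda$ and $\lambda/\tau$ increase.

The first two terms add up to $b\lambda\coth b\lambda-\beta\lambda\arctan\lambda$. We have
$$(x\coth x)'-\tanh(x/2)=\frac{\sinh x-x}{\sinh^2x}>0,$$
and $b\ge2\pi$. The derivative of these two terms therefore exceeds

$$\beta\Big[\frac\pi2\tanh\pi\lambda-\arctan\lambda-\frac\lambda{1+\lambda^2}\Big].$$

The bracket vanishes at $0$ and at $\infty$. Its derivative is $\pi^2/(2\cosh^2\pi\lambda)-2/(1+\lambda^2)^2$. This is positive at $0$ and changes sign once, since $\cosh(\pi\lambda)/(1+\lambda^2)$ is increasing. The bracket is therefore positive, as required.

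It follows that the AHNS value $\beta/2$ and the Minnhagen value $\beta-2$ are each attained at exactly one value of $jL$.

For the amplitude, note that $\lambda(1-e^{-b(\tau-\lambda)})\to b(1+t^2)/2$ as $\lambda\to\infty$. For $\lambda\ge1$ this quantity lies between a positive constant and its limit. Dominated convergence and $\langle\ln(1+t^2)\rangle=2\ln2$ give $Y(b,\lambda)=\ln(\lambda/2b)+o(1)$. Also $Y(b,-\lambda)\to0$, so

$$F_\infty(\lambda)\simeq\frac{\lambda\,(e\lambda)^\beta}{4b}\,e^{-Y_0}.\tag{20}$$

### B. Square lattices and other aspect ratios

Let
$$\bar u(\eta)=\eta-\frac{\eta^2}{\pi\rho},\qquad N_\rho=\int_0^{\pi\rho/2}e^{-\beta\bar u}\,d\eta,$$
so that $N_\infty=1/\beta$. We prove that $\lambda^{\beta+1}N_\rho Q_\rho$ has a limit as $\lambda\to\infty$ that does not depend on $\rho\in(0,\infty]$.

*Outer region.* By Eq. (6), $u=\bar u-\lambda\xi+\mathrm{Re}\,\Theta$, where $\Theta$ is analytic and $\pi$-periodic. The function $A=\mathrm{Im}\,\Theta$ is bounded, and $|\nabla A|\le C\max(1,1/\eta)$. For $X=\eta-A/\lambda$, the Cauchy-Riemann equations give
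$$\mathcal LX=\beta\bar u'(\eta)(1-A_\eta/\lambda).$$

For small $\varepsilon>0$, define $\Phi_\pm$ by $\Phi_\pm'\propto e^{-\beta\bar u\pm\varepsilon\eta}$, $\Phi_\pm(0)=0$ and $\Phi_\pm(\pi\rho/2)=1$. For $\lambda\ge K$ and $\eta\ge K/\lambda$,

$$\mathcal L\,\Phi_\pm(X)=\Phi_\pm'(X)\,[\pm\varepsilon+O(1/K)].$$

Choose $K=K(\varepsilon)$ so large that the first term dominates, and let $m$ be the supremum of $\Psi$ over $\eta\le K/\lambda$. The maximum principle gives, for $\eta\ge K/\lambda$,

$$\Phi_+(\eta)-C_\varepsilon/\lambda\le\Psi\le\Phi_-(\eta)+m+C_\varepsilon/\lambda.\tag{21}$$

Now magnify lengths by $\lambda$. The drift of the diffusion generated by $\mathcal L$ is then bounded, apart from a scale-invariant repulsion from the origins. Started at $\eta\le K/\lambda$, the diffusion therefore reaches the axis before the height $2K/\lambda$ with probability at least some $c_\varepsilon>0$, uniformly in $\lambda$. Equation (21) gives $m\le(1-c_\varepsilon)(m+C'_\varepsilon/\lambda)$, so $m=O(1/\lambda)$.

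*Inner region.* The functions $\Psi^\lambda(\zeta)=\lambda N_\rho\Psi(\zeta/\lambda)$ are thus locally bounded. Every limit point $\Psi^0$ vanishes on the axis and solves
$$\nabla\cdot\big(|\zeta|^\beta e^{-\beta\xi}\nabla\Psi^0\big)=0 .$$
Since $N_\rho\Phi_\pm'(0)=1+O(\varepsilon)$, Eq. (21) gives $|\Psi^0-\eta|\le C\varepsilon\eta+C_\varepsilon$ for every small $\varepsilon$.

These properties determine $\Psi^0$. Suppose that $\Psi^1$ shares them, and let $\theta>0$. Then $\Psi^0-(1+\theta)\Psi^1$ is negative above some height. In the strip below that height it is bounded, and it vanishes on the axis. The diffusion leaves this strip almost surely, so the difference is nonpositive everywhere. Letting $\theta\to0$ and exchanging the two functions gives $\Psi^0=\Psi^1$. In particular $\Psi^0$ is independent of $\rho$.

Finally,
$$\lambda^{\beta+1}N_\rho Q_\rho=\int_0^{\pi\lambda}\big[\lambda e^{u(\xi/\lambda)}\big]^\beta\,\partial_\eta\Psi^\lambda\big|_{\eta=0}\,d\xi .$$
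Boundary gradient estimates bound the integrand by $C\ell^\beta e^{-\beta\xi}/\min(1,\ell)$, where $\ell=\min(\xi,\pi\lambda-\xi)$. The integral therefore converges to the corresponding integral for $\Psi^0$, which proves the claim.

Thus $F_\rho/F_\infty\to\beta N_\rho$. Combining this with Eqs. (1) and (20) proves Eq. (4).

### C. Linear resistance

The slope of Eq. (9) at $j=0$ gives, at order $z^2$ and for every $\rho$,

$$R\simeq\frac{4\beta z^2L^2}{Q_\rho(0)}\left(\frac{\pi r_0}{L}\right)^\beta .$$

For the long sample this is

$$R\simeq2\beta z^2L^2\left(\frac{\pi r_0}{L}\right)^\beta e^{2Y(b,0)-Y_0}.\tag{22}$$

For $\beta\ge4$ the last factor is within $0.4\%$ of one, because $0<Y_0<Y(b,0)\le-\ln(1-e^{-2\pi})$.

The finite-size exponent of $R$ is therefore the Minnhagen value $\beta-2$. A nonlinear exponent with the same value would require $F_\rho\propto\lambda^{\beta-1}$ at large $\lambda$. We have instead found $F_\rho\propto\lambda^{\beta+1}$ for every aspect ratio.

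### D. Thermally activated resistance

The method also solves the continuum pair equation in the infinite plane. This is the two-dimensional form of Onsager's dissociation problem [14]. It was treated by a saddle point expansion in Ref. [2] and has also been studied for two-dimensional electrolytes [15]. The power $j^\beta$ is well known, but we know of no earlier exact prefactor.

Put $\zeta=j(x+iy)$ and $w=\ln\zeta-\zeta$, so that $C_L$ is replaced by $2(r_0j)^\beta$. We require $P=1$ at the origin and $P\to0$ downstream. Let $z^2\gamma$ be the dissociation rate per site. The bounded stream function equals $0$ on the positive axis and $\gamma/2$ on the negative axis.

The upper half plane maps onto $v<\pi$ with a single slit at $v=0$, whose tip is at $u_*=-1$. Now $\phi$ equals one on the slit and zero on $v=\pi$. It is bounded by $e^{-\beta s}$, and

$$\hat\phi=\hat g\,\frac{\sinh\kappa(\pi-v)}{\sinh\pi\kappa}\quad(v>0),\qquad\hat\phi=\hat g\,e^{\kappa v}\quad(v<0).$$

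Equation (17) therefore holds with $\Lambda=1-e^{-2\pi\kappa}$, and Eq. (18) gives $\hat q(\beta)=2e^{Y_0}$. Integrating the drop of $P$ along the positive axis, as in Eq. (9), gives

$$\gamma=2\,(e\,r_0j)^\beta e^{-Y_0}.\tag{23}$$

As Onsager observed, a uniform pair density also solves the equation. Its flux into the origin gives the recombination constant $4\pi\beta$.

This provides a check on Eq. (4), which equals the product of three factors:

- the mass-action density $z^2\gamma/(4\pi\beta)$;
- the relative velocity $2\beta j$;
- the area $LM$, weighted by the transverse Boltzmann factor.

If one adopts the AHNS rate equation for a large sample, each species has density $z\sqrt{\gamma/4\pi\beta}$ and velocity $\beta j$. The AHNS law then has the amplitude

$$E_{\rm bulk}=z\sqrt{2\beta/\pi}\;j\,(e\,r_0j)^{\beta/2}e^{-Y_0/2}.\tag{24}$$

## VI. Discussion

Equations (1), (2), (4) and (22) are proved for the lattice model in the stated order of limits. Equation (23) is exact for the continuum pair equation. Equation (24) assumes the AHNS rate equation, which we have not derived. Comparing Eqs. (4) and (24) suggests that the single-pair theory ends when $z^2L^4j^\beta$ is of order one, in agreement with Refs. [8,9].

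We have not proved a result at fixed fugacity. The standard renormalization group picture, also used in Ref. [9], is that below $T_c$ the small pairs only renormalize $\epsilon$, the fugacity and the mobility. Under that assumption Eq. (2) is the universal scaling function, with $\beta=1/(\epsilon T)$ and $\lambda=\epsilon jL/\pi$. For long periodic samples it then predicts

$$\frac{E}{jR(L)}=\frac{F_\infty(\lambda)}{\lambda F_\infty'(0)}.$$

Once $\epsilon$ has been measured in equilibrium, this relation has no adjustable parameter.

The nonlinear data of Ref. [4] were taken at $z=1$ and $j\gtrsim0.2$, outside our limit, and we do not dispute them. Our results show that the agreement found there between the two exponents is not an asymptotic property of the dilute model.

In the limit treated here we conclude the following.

1. The finite-size IV curve of a long periodic sample is given at every temperature by Eq. (2).
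2. For $T\le1/4$ its local exponent rises strictly from $0$ to $1/T$.
3. For every aspect ratio the linear resistance has the Minnhagen exponent, while the voltage at large $jL$ grows as $L^2j^{1+1/T}$ with the amplitude in Eq. (4).
4. The dissociation rate that enters the AHNS theory is given exactly by Eq. (23).
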